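\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\vf}{\varphi}
\newcommand{\Zb}{\bar Z}
\newcommand{\DBE}{\mathfrak D_{BE}}
\newcommand{\DP}{\mathfrak D_0^{\perp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[The range of the Burns--Epstein criterion]{The Range of the Burns--Epstein Criterion for Embeddable CR Structures on the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry and Ebenfelt proved that a $C^\infty$-small deformation $\vf$ of the standard CR $3$-sphere lying in the Burns--Epstein slice is embeddable exactly when its spherical harmonics $\vf_{p,q}$ vanish for $q<p+4$. We prove this criterion whenever $\sup|\vf|<1/170$, with no bound on any derivative and without the reality condition in the definition of the slice. It follows from an estimate valid for all embeddable deformations in this range. We also show that the criterion is false on the full range $\sup|\vf|<1$, and that without the reality condition it fails on every ball of radius greater than $1/\sqrt2$. Finally, we obtain the Burns--Epstein normal form for embeddable deformations that are small in a H\"older norm of any positive exponent.
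\end{abstract}

\maketitle

\section{Introduction and Main Results}

A compact strictly pseudoconvex CR manifold is called \emph{embeddable} if it admits a CR embedding into some $\bC^N$. In dimension at least five this is automatic \cite{BdM}. In dimension three it is equivalent to $\bar\partial_b$ having closed range \cite{BdM,Kohn}, and it fails for generic structures \cite{BE}. One would therefore like to read off embeddability from the structure itself. This paper concerns the $3$-sphere, where the most precise answers are known.

On $S^3\subset\bC^2$ let $Z=\bar w\,\partial_z-\bar z\,\partial_w$. A \emph{deformation tensor} is a function $\vf\in C^\infty(S^3,\bC)$ with $\|\vf\|_\infty<1$. It determines the CR structure whose holomorphic tangent bundle is spanned by $Z+\vf\Zb$, and every positively oriented CR structure on the standard contact distribution arises in this way. Let $\vf_{p,q}$ be the component of $\vf$ in the space $H_{p,q}$ of spherical harmonics of bidegree $(p,q)$. Following \cite{CE}, we consider the linear spaces of smooth functions
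\[
\DBE=\{\vf:\vf_{p,q}=0\text{ for }q<p+4\},\qquad
\DP=\{\vf:\vf_{p,q}=0\text{ for }q\ge2\},
\]
and the real subspace $\DBE'\subset\DBE$ on which every $\Zb^2\vf_{p,p+4}$ is real.

Burns and Epstein \cite{BE} showed that $C^4$-small elements of $\DBE$ are embeddable. They observed that $\DBE'\oplus\DP$ is an infinitesimal slice for the contact diffeomorphisms, and considered which of its elements are embeddable. The space $\DBE$ was interpreted through extremal discs by Lempert \cite{Le92} and Bland \cite{Bl}, and normal forms in finite regularity are due to Bland and Duchamp \cite{Bl,BD11}. Building on the slice theorem of Cheng and Lee \cite{CL}, Curry and Ebenfelt \cite[Theorem 1.3 and Corollary 1.4]{CE} proved that the following hold in a $C^\infty$ neighborhood of the origin:
\begin{itemize}
\item[(A)] an element of $\DBE'\oplus\DP$ is embeddable if and only if it lies in $\DBE'$;
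\item[(B)] a contact diffeomorphism carries each embeddable tensor into $\DBE'$.
\end{itemize}
As they point out, (A) is equivalent to their slice theorem for embeddable structures, given their slice theorem for abstract ones. Their neighborhood comes from the Nash--Moser theorem and involves an unspecified number of derivatives. Our first result is that (A) needs none.

\begin{theorem}\label{thm:criterion}
Let $\vf\in\DBE\oplus\DP$ and $\|\vf\|_\infty<1/170$. Then $\vf$ is embeddable if and only if $\vf\in\DBE$.
\end{theorem}

The two summands of $\vf$ need not be small. For example, $\vf=f-\bar f$ is allowed if $f$ is a holomorphic polynomial that vanishes to fourth order at $0$ and has small imaginary part, however large its real part is.

Theorem \ref{thm:criterion} comes from a necessary condition for embeddability that requires no normalization of $\vf$. We give $H_{p,q}$ the \emph{weight} $p-q+4$ and write $\vf_\nu$ for the part of $\vf$ of weight $\nu$. Thus $\DBE$ consists of the functions with weights $\le0$, while $\DP$ has weights $\ge3$. For $d>0$, let $\eta_\vf(d)$ be the distance in the sup norm from $\vf$ to the continuous functions with weights $<d$, and put
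\[
[\vf]=\sup_{d>0}\,d\,\eta_\vf(d).
\]
This seminorm is finite on smooth functions and vanishes exactly on $\DBE$. Let $\mathcal P_2$ be the $L^2$ orthogonal projection onto $\DP$.

\begin{theorem}\label{thm:estimate}
If $\vf$ is embeddable and $\|\vf\|_\infty\le1/170$, then
\[
[\mathcal P_2\vf]\le170\,\|\vf\|_\infty\,[\vf].
\]
\end{theorem}

It is natural to ask whether (A) holds for all deformation tensors. It does not.

\begin{theorem}\label{thm:counter}
\begin{itemize}
\item[(i)] For every $r>1/\sqrt2$ there is a deformation tensor $\vf\in(\DBE\oplus\DP)\setminus\DBE$ with $\|\vf\|_\infty<r$ that is embeddable in $\bC^2$.
\item[(ii)] There is a deformation tensor $\vf\in(\DBE'\oplus\DP)\setminus\DBE'$ that is embeddable in $\bC^2$.
\end{itemize}
\end{theorem}

For (B) we need only an arbitrarily small amount of regularity. Let $\Gamma^\alpha$ be the H\"older space of the metric $\varrho(y,y')=|1-\langle y,y'\rangle|^{1/2}$ on $S^3$. Its norm is dominated by the usual $C^\alpha$ norm.

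\begin{theorem}\label{thm:normal}
For each $\alpha\in(0,1)$ there is $\epsilon_\alpha>0$ with the following property. Every embeddable $\vf$ with $\|\vf\|_{\Gamma^\alpha}<\epsilon_\alpha$ is realized by the boundary of a strongly linearly convex domain in $\bC^2$. Consequently a smooth contact diffeomorphism carries $\vf$ into $\DBE$.
\end{theorem}

\begin{remark}
The optimal radius in Theorem \ref{thm:criterion} lies in $[1/170,1/\sqrt2]$, and we do not determine it. Theorem \ref{thm:normal} does not assert the reality condition defining $\DBE'$, and we leave open whether its H\"older norm can be replaced by the sup norm.
\end{remark}

This paper is organized as follows. In Section \ref{sec:obstruction} we express embeddability as the vanishing of a form given by a Neumann series. This approach goes back to \cite{BE,Ep98}, and the radius $1/\sqrt2$ also occurs in Epstein's work \cite{Ep98,Ep12}. In Section \ref{sec:estimate} we prove Theorems \ref{thm:criterion} and \ref{thm:estimate}. The point is that each nonlinear term of the series contains a factor that raises the weight substantially, and only this factor needs to be measured in $[\,\cdot\,]$. In Section \ref{sec:counter} we prove Theorem \ref{thm:counter} by bifurcation from a circle invariant structure, which we build from the laminates of homogenization theory (cf.\ \cite{Ta}). Section \ref{sec:normal} contains the proof of Theorem \ref{thm:normal}.

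\section{The Obstruction to Embeddability}\label{sec:obstruction}

\subsection{Spherical harmonics}
We use the invariant probability measure on $S^3$ and write $\|\cdot\|$ for the $L^2$ norm. A function has \emph{mode} $m$ if $f(e^{it}y)=e^{imt}f(y)$. So $H_{p,q}$ has mode $p-q$, and weight $\nu$ means mode $\nu-4$. The fields $Z$ and $\Zb$ commute with $\mathrm{SU}(2)$ and with the round Laplacian $\Delta\ge0$. They map $H_{p,q}$ to $H_{p-1,q+1}$ and $H_{p+1,q-1}$ respectively, and
\begin{equation}\label{eq:norms}
\|Zf\|^2=p(q+1)\|f\|^2,\qquad\|\Zb f\|^2=q(p+1)\|f\|^2,\qquad f\in H_{p,q}.
\end{equation}
Let $\bar S$ be the orthogonal projection onto $\ker Z=\overline{\bigoplus_q H_{0,q}}$. The holomorphic polynomials are dense in the orthogonal complement of the range of $Z$. Let $R$ be the partial inverse of $Z$, and put $B=\Zb R$. By \eqref{eq:norms}, $\|B\|\le\sqrt2$. The operator $B$ raises modes by $4$, so $f\mapsto B(\vf_\nu f)$ raises them by $\nu$.

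\subsection{The obstruction form}
Assume that $r=\|\vf\|_\infty<1/\sqrt2$ and put $L=Z+\vf\Zb$. The kernel of $L$ in $L^2$ consists of the conjugates of the CR functions. For holomorphic polynomials $P,Q$ define
\begin{equation}\label{eq:O}
\begin{aligned}
\cO(P,Q)&=\big\langle\vf(I+B\vf)^{-1}\overline{ZP},\,Q\big\rangle\\
&=\langle\vf,Q\,ZP\rangle+\sum_{n\ge2}(-1)^{n-1}\big\langle\vf(B\vf)^{n-1}\overline{ZP},\,Q\big\rangle .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:O}
The tensor $\vf$ is embeddable if and only if $\cO=0$. In that case, for each $P$ there is a unique $u\in\ker L$ with $\bar Su=\bar P$. It is smooth, and $\Zb u=(I+B\vf)^{-1}\overline{ZP}$.
\end{proposition}

\begin{proof}
If $f,Zf,\Zb f\in L^2$, then \eqref{eq:norms} gives $\|f-\bar Sf\|\le\|Zf\|$ and $\|\Zb(f-\bar Sf)\|\le\sqrt2\|Zf\|$. Hence
\begin{equation}\label{eq:apriori}
(1-\sqrt2\,r)\|Zf\|\le\|Lf\|+\|\Zb\bar Sf\|.
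\end{equation}
Suppose that $u\in\ker L\cap H^s$ and that $\bar Su$ is smooth. The operators $\Lambda=(1+\Delta)^{s/2}(1+\epsilon\Delta)^{-1}$ commute with $Z,\Zb,\bar S$, and $L\Lambda u=[\vf,\Lambda]\Zb u$ is bounded in $L^2$ as $\epsilon\to0$. Applying \eqref{eq:apriori} to $\Lambda u$ and using \eqref{eq:norms}, we get $u\in H^{s+1/2}$. So $u$ is smooth. By \eqref{eq:apriori} again, $\bar S$ is injective on $\ker L$.

Let $\vf$ be embeddable. By Epstein's theorems \cite{Ep98}, \cite[Theorem 2]{Ep12}, the map $\bar S:\ker L\to\ker Z$ is Fredholm. Its index is, up to sign, the difference of the values of
\[
\dim H^{0,1}(X)+\tfrac14\big(\operatorname{sig}X+\chi(X)\big)
\]
on strictly pseudoconvex complex surfaces $X$ bounded by the two structures. Take $X$ minimal. Its complex structure deforms to a Stein one \cite{BO}, so $X$ is diffeomorphic to the ball \cite{El}. It therefore contains no compact curves and is Stein. Thus the index is zero and $\bar S:\ker L\to\ker Z$ is bijective. If $u\in\ker L$ and $\bar Su=\bar P$, then $u=\bar P-R(\vf\Zb u)$. This gives the formula for $\Zb u$, and $\cO(P,Q)=-\langle Zu,Q\rangle=0$.

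Conversely, let $\cO=0$. For smooth $f$, the function
\[
u=\bar Sf-R\vf(I+B\vf)^{-1}\Zb\bar Sf
\]
then lies in $\ker L$. Applying \eqref{eq:apriori} to $f-u$ gives $\|f-u\|\le C\|Lf\|$. Smooth functions are dense in the graph norm of $L$, so $L$ has closed range. Hence $\vf$ is embeddable \cite{BdM,Kohn}.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion} and Theorem \ref{thm:estimate}}\label{sec:estimate}

We keep the notation $r=\|\vf\|_\infty$ and first estimate the nonlinear terms of \eqref{eq:O}.

\begin{lemma}\label{lem:jump}
Let $D>0$. If $g$ has modes $\le m$ and $Q$ has modes $\ge m+D-4$, then for $n\ge2$
\[
\big|\langle\vf(B\vf)^{n-1}g,Q\rangle\big|\le n^2(\sqrt2\,r)^{n-1}\,\frac{[\vf]}{D}\,\|g\|\,\|Q\|.
\]
\end{lemma}

\begin{proof}
Put $d=D/n$, and let $\Pi_j$ be the projection onto the modes $<m+jd$. Define $g_0=g$ and $g_j=\Pi_jB\vf g_{j-1}$, so that $\|g_j\|\le(\sqrt2\,r)^j\|g\|$ and
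\[
(B\vf)^{n-1}g=g_{n-1}+\sum_{j=1}^{n-1}(B\vf)^{n-1-j}(I-\Pi_j)B\vf g_{j-1}.
\]
If $\vf'$ has weights $<d$, then $(I-\Pi_j)B\vf'g_{j-1}=0$ and $\langle\vf'g_{n-1},Q\rangle=0$. So in each of the $n$ resulting terms, one factor $\vf$ can be replaced by $\vf-\vf'$. Each term is therefore at most $(\sqrt2\,r)^{n-1}\eta_\vf(d)\|g\|\|Q\|$. Finally, $\eta_\vf(d)\le n[\vf]/D$.
\end{proof}

Next we recover $\psi=\mathcal P_2\vf$ from the linear term. For integers $0\le a<b$ and $J\ge1$, let $T_{a,b}(J)$ be the number of pairs $(k,l)$ of integers in $[a,b)$ with $k+l+1=J$. Then
\begin{equation}\label{eq:tent}
T_{a,b}(J)=(J-2a)_+-2(J-a-b)_++(J-2b)_+ .
\end{equation}

\begin{lemma}\label{lem:block}
Let $\vf$ be embeddable with $r<1/\sqrt2$, and put $E=[\vf]\sum_{n\ge2}n^2(\sqrt2\,r)^{n-1}$. Then
\[
\Big\|\sum_J\frac{T_{a,b}(J)}{J}\,\psi_{J+2}\Big\|_\infty\le\frac{2E}{2a+3}\sum_{a\le k<b}\frac1{k+1}.
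\]
\end{lemma}

\begin{proof}
By $\mathrm{SU}(2)$-invariance it suffices to estimate the sum at the point $(1,0)$. The part of $\DP$ of weight $J+2$ is $H_{m,0}\oplus H_{m+1,1}$, where $m=J-2$. For $m\ge0$, the zonal functions in these two spaces are $z^m$ and $z^m(|z|^2-(m+1)|w|^2)$. They equal $1$ at $(1,0)$ and have squared norms $1/(m+1)$ and $1/(m+3)$. So $\psi_{J+2}(1,0)=\langle\vf,K_J\rangle$, where
\[
K_J=(m+2)\,z^m\big(2-(m+3)|w|^2\big).
\]
For $J=1$ the space is $H_{0,1}$ and $K_1=2\bar z$. Since $Z(z^kw)=kz^{k-1}|w|^2-z^k\bar z$, in all cases
\[
z^lZ(z^kw)+z^kZ(z^lw)=-K_J/J\qquad\text{for }k+l+1=J.
\]
Take $Q=\sum_{a\le k<b}z^k$ and $P=wQ$. Then
\[
\langle\vf,Q\,ZP\rangle=-\sum_J\frac{T_{a,b}(J)}{2J}\,\psi_{J+2}(1,0).
\]
Moreover $\|Q\|^2=\sum_{a\le k<b}(k+1)^{-1}$ and $\|ZP\|^2=\sum_{a\le k<b}(k+2)^{-1}$. The modes of $\overline{ZP}$ are $\le1-a$, and those of $Q$ are $\ge a$. Now use $\cO(P,Q)=0$ and Lemma \ref{lem:jump} with $D=2a+3$.
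\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
For an integer $s\ge1$ put $G_s(J)=3(J-2s)_+-2(J-3s)_+$. This vanishes for $J\le2s$ and equals $J$ for $J\ge3s$. By \eqref{eq:tent},
\[
G_s-G_{2s}=2T_{s,3s}+T_{s,2s}.
\]
We sum this over $s=t,2t,4t,\dots$ and use Lemma \ref{lem:block}, together with $\sum_{a\le k<b}(k+1)^{-1}\le\log(b/a)$. This gives
\begin{equation}\label{eq:tail}
\Big\|\sum_J\frac{G_t(J)}J\,\psi_{J+2}\Big\|_\infty\le2E\log18\,\sum_{i\ge0}\frac1{2^{i+1}t+3}.
\end{equation}
The function on the left differs from $\psi$ only in weights $<3t+2$. Hence, for $t\ge1$ and $3t+2\le d\le3t+4$,
\[
d\,\eta_\psi(d)\le2E\log18\,\Big(\frac32+\sum_{i\ge1}\frac7{2^{i+1}}\Big)=10E\log18\le29E.
\]
For $d\le4$ we use the identity $J=G_1(J)+T_{0,2}(J)-T_{1,2}(J)$. With \eqref{eq:tail} and Lemma \ref{lem:block}, it gives
\[
\eta_\psi(d)\le\|\psi\|_\infty\le\big(\tfrac75\log18+1+\tfrac15\big)E\le6E.
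\]
Weights are integers, so $\eta_\psi(d)=\eta_\psi(\lceil d\rceil)$, and we conclude that $[\psi]\le29E$. For $r\le1/170$ we have $E\le4.08\sqrt2\,r\,[\vf]$. Since $29\cdot4.08\sqrt2<170$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\vf\in\DBE$, then $\vf(B\vf)^{n-1}\overline{ZP}$ has modes $\le-3$ for all $n\ge1$. So $\cO=0$ and $\vf$ is embeddable. Conversely, let $\vf\in\DBE\oplus\DP$ be embeddable. Since $\vf-\mathcal P_2\vf\in\DBE$, we have $[\vf]=[\mathcal P_2\vf]\le170\,r\,[\vf]$. As $[\vf]$ is finite and $170\,r<1$, it follows that $[\vf]=0$.
\end{proof}

\section{Embeddable Deformations Outside the Burns--Epstein Region}\label{sec:counter}

\subsection{Circle invariant structures}
Let $\mu$ be a deformation tensor of weight $0$, not necessarily small. In this section $L=Z+\mu\Zb$, and $L^th=-Zh-\Zb(\mu h)$ is its transpose. Let $\cA_k$ and $\cK_k$ be the kernels of $L$ and $L^t$ in mode $-k$, and put $\cA=\bigoplus\cA_k$ and $\cK=\bigoplus\cK_k$.

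Functions of mode $-k$ are sections of a line bundle over $\bC\mathbb P^1$. On them $L$ and $L^t$ are Cauchy--Riemann operators of degree $k$, for a complex structure on the base determined by $\mu$. Hence $\dim\cA_k=\dim\cK_k=k+1$ for $k\ge0$, and both spaces vanish for $k<0$. A basis $u_1,u_2$ of $\cA_1$ generates the algebra $\cA$, and $(\bar u_1,\bar u_2)$ is a CR embedding into $\bC^2$. The space $\cK$ is an $\cA$-module.

For $f$ of mode $m$ we have $\|Zf\|^2-\|\Zb f\|^2=m\|f\|^2$. The same integration by parts in the frame $L/\sqrt{1-|\mu|^2}$ gives the standard Kodaira estimate $(1+|m|)\|f\|^2\le C\|Lf\|^2$ for $f\perp\ker L$. (One applies it to $L$ for $m\gg0$ and to its adjoint for $m\ll0$; ellipticity covers the remaining modes.) Since $\|\mu\|_\infty<1$, it follows that
\begin{equation}\label{eq:gap}
(1+|m|)^{1/2}\|f\|+\|\Zb f\|\le C\|Lf\|,\qquad f\perp\ker L,
\end{equation}
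with $C$ independent of $m$. The same holds for $L^t$. If $R_\mu$ is the partial inverse of $L$, then $R_\mu$ and $B_\mu=\Zb R_\mu$ are therefore bounded on $L^2$.

Let $V_\nu$ be the part of $\DP$ of weight $\nu\ge3$. It has dimension $2\nu-4$. For $\delta\in V_\nu$ put
\[
\|\delta\|_*=\sup\Big\{\Big|\int\delta\,h\,\Zb u\Big|:\ u\in\cA,\ h\in\cK,\ \|\Zb u\|=\|h\|=1\Big\}.
\]
By the chain rule and the module property, $\|\delta\|_*=0$ if and only if $\delta$ lies in the kernel of
\[
M_\nu:V_\nu\to(\cA_1\otimes\cK_{\nu-3})^*,\qquad(M_\nu\delta)(u,h)=\int\delta\,h\,\Zb u.
\]
The source and the target of $M_\nu$ have the same dimension.

\begin{lemma}\label{lem:high}
There is $C$ such that $\|\delta\|_\infty\le C\|\delta\|_*$ on $V_\nu$ for all large $\nu$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $\nu\to\infty$, there are $\delta^\nu\in V_\nu$ with $\|\delta^\nu\|_\infty=1$ and $\|\delta^\nu\|_*\to0$. Rotate $\delta^\nu$ and $\mu$ by elements of $\mathrm{SU}(2)$ so that $|\delta^\nu(1,0)|=1$. We may assume that the rotated tensors $\mu$ converge. Let $\mu_0$ be the value of the limit at $(1,0)$, so that $|\mu_0|<1$.

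Represent a function of mode $m$ by its values at $\big((1-|\zeta|^2/\nu)^{1/2},\zeta/\sqrt\nu\big)$, $\zeta\in\bC$. The measure becomes $dA(\zeta)/\pi\nu$. If $m/\nu\to\lambda$, then
\[
-\nu^{-1/2}Z\to\partial_\zeta-\tfrac\lambda2\bar\zeta,\qquad
-\nu^{-1/2}\Zb\to\partial_{\bar\zeta}+\tfrac\lambda2\zeta,
\]
with locally smooth convergence of the coefficients. Since $\Zb^2\delta^\nu=0$, a subsequence of the $\delta^\nu$ converges locally smoothly to a function $\delta$ with $|\delta|\le1=|\delta(0)|$ and $(\partial_{\bar\zeta}+\zeta/2)^2\delta=0$. Thus
\[
\delta=e^{-|\zeta|^2/2}\big(f_0(\zeta)+\bar\zeta f_1(\zeta)\big)
\]
with $f_0,f_1$ entire. By interior estimates, $|f_j|\le C(1+|\zeta|)^2e^{|\zeta|^2/2}$.

For $\lambda=-1/2$ and any $c\in\bC$, the rescaled limits of $L$ and $L^t$ annihilate the Gaussian
\[
G_c=\exp\big(-\tfrac14|\zeta|^2+\tfrac14\mu_0\zeta^2+c(\bar\zeta-\mu_0\zeta)\big).
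\]
Choose $k,l$ with $k+l+2=\nu$ and $|k-l|\le1$. Cut off $G_b$ and $G_c$ outside a large disc, regard them as functions of modes $-l$ and $-k$, and project them orthogonally to $h\in\cK_l$ and $u\in\cA_k$. Let first $\nu$ and then the radius of the disc tend to infinity. By \eqref{eq:gap}, $h\to G_b$ and $-\nu^{-1/2}\Zb u\to(c-\zeta/2)G_c$ in $L^2(dA)$. Hence $\int\delta\,G_bG_c\,(2c-\zeta)\,dA=0$.

Put $a=b+c$ and $e(\zeta)=\exp(\mu_0\zeta^2/2-a\mu_0\zeta)$, and note that $e'(a)=0$. The reproducing formula $\int e^{-|\zeta|^2+a\bar\zeta}f\,dA=\pi f(a)$ and its derivative in $a$ evaluate the last integral as
\[
\pi e(a)\big[(2c-a)\big(f_0(a)+f_1'(a)\big)-f_1(a)\big].
\]
This vanishes for all $a$ and $c$. So $f_1=f_0=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:bifurcation}
If some $M_\nu$ is singular, then there are arbitrarily $C^\infty$-small nonzero $\delta\in\DP$ for which $\mu+\delta$ is embeddable in $\bC^2$.
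\end{proposition}

\begin{proof}
By Lemma \ref{lem:high} we may take $\nu$ to be the largest weight with $M_\nu$ singular. Then $\|\cdot\|_\infty\le C\|\cdot\|_*$ on all $V_{j\nu}$, $j\ge2$, with a single constant $C$. We look for $\delta=\sum_{j\ge1}t^j\delta_j$ with $\delta_j\in V_{j\nu}$. For $u\in\cA$ and $h\in\cK$, define the formal series
\[
\tilde u=u-R_\mu\delta(I+B_\mu\delta)^{-1}\Zb u,\qquad
\sum_jt^j\cO_j(u,h)=\int h\,\delta(I+B_\mu\delta)^{-1}\Zb u.
\]
Then $(L+\delta\Zb)\tilde u=0$ if and only if all $\cO_j(u,\cdot)$ vanish. The form $\cO_j$ is $\int\delta_j\,h\,\Zb u$ plus terms involving only $\delta_1,\dots,\delta_{j-1}$, and it vanishes on $\cA_k\times\cK_l$ unless $k+l+2=j\nu$. Choose $0\ne\delta_1\in\ker M_\nu$. For $j\ge2$ the map $M_{j\nu}$ is invertible, so we can choose $\delta_j$ recursively to make $\cO_j$ vanish on $\cA_1\times\cK$.

We claim that $\cO_j$ then vanishes on all of $\cA\times\cK$. Let $P$ be a homogeneous polynomial. Then $U=P(\tilde u_1,\tilde u_2)$ formally solves $(L+\delta\Zb)U=0$. Let $U_0=P(u_1,u_2)+O(t)$ be its projection to $\cA[[t]]$. The equation gives $U=U_0-R_\mu\delta\Zb U$, so $U=\tilde U_0$ and $\sum t^j\cO_j(U_0,h)=0$. The claim follows by induction on $j$.

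Put $y_j=\|\delta_j\|_\infty$. For $j\ge2$, the claim gives
\[
y_j\le C\|\delta_j\|_*\le\sum_{n\ge2}C_1^{\,n}\sum_{j_1+\dots+j_n=j}y_{j_1}\cdots y_{j_n}.
\]
So $\sum y_jt^j$ is majorized by the analytic solution of $y=y_1t+C_1^2y^2/(1-C_1y)$ vanishing at $t=0$, and $y_j\le C_2^j$. Each $\delta_j$ is a polynomial of degree at most $j\nu$. By Bernstein's inequality, for small $t$ the series $\delta$ converges in $C^\infty$, and it tends to $0$ with $t$.

The coefficient of $t^j$ in $\tilde u_i$ has mode $j\nu-1$ and $L^2$ norm $O(C_3^j)$. Let $T$ generate the circle action. Then all $T^k\tilde u_i$ are bounded in $L^2$ for small $t$. With $L_t=L+\delta\Zb$, we have $L_t\tilde u_i=0$, and the operator $(L_t^*L_t)^k+(-T^2)^k$ is elliptic for each $k$. So $\tilde u_i$ is smooth and tends to $u_i$ in $C^\infty$ as $t\to0$. For small $t\ne0$, the conjugates of $\tilde u_1,\tilde u_2$ therefore embed $\mu+\delta$ in $\bC^2$.
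\end{proof}

\subsection{Laminates}
It remains to make $M_3$ singular. Suppose that $\cA_1$ has a basis $u_1,u_2$ whose components in $H_{0,1}$ are $\bar z,\bar w$. We call this basis \emph{normalized}. By \eqref{eq:apriori} it exists if $\|\mu\|_\infty<1/\sqrt2$. Direct calculation shows that $h=u_2\Zb u_1-u_1\Zb u_2$ spans $\cK_0$. In the basis $(v_1,v_2)=(\bar w,-\bar z)$ of $V_3$, the map $M_3$ has the matrix
\[
M(\mu)_{ij}=\int v_i\,h\,\Zb u_j.
\]
For $\mu=0$ we have $h=1$, $\Zb u_j=\bar v_j$ and $M=\frac12I$.

The involution $f^\dagger(z,w)=\overline{f(\bar z,\bar w)}$ commutes with $Z$ and $\Zb$. Hence $M(\mu)$ is real if $\mu^\dagger=\mu$. Below, \emph{even} and \emph{odd} refer to the map $(z,w)\mapsto(\bar z,\bar w)$.

Put $x=|z|^2$. Where $zw\neq0$, put $\omega=zw/|zw|$, $W=\omega Z$ and $Y=W-\bar W$. Then $Yx=0$, $\bar Wx=|zw|$, and
\begin{equation}\label{eq:kappa}
\omega L=Y+\kappa^{-1}\bar W,\qquad\text{where }\kappa=(1+\omega^2\mu)^{-1}.
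\end{equation}
The condition $|\mu|<1$ is equivalent to $\operatorname{Re}\kappa>1/2$.

Now let $\mu(\cdot,\tau)$, $\tau\in\mathbb R/\mathbb Z$, be a smooth family of deformation tensors of weight $0$, independent of $\tau$ near $\{zw=0\}$. Write $\langle\cdot\rangle$ for the mean over $\tau$. Let $\mu_*$ be the tensor that corresponds to $\kappa_*=\langle\kappa\rangle$, and put $\xi=\kappa/\kappa_*$. Let $\mu_N$ be tensors of weight $0$ such that $\mu_N-\mu(\cdot,Nx)\to0$ uniformly as $N\to\infty$.

\begin{lemma}\label{lem:laminate}
Every $L^2$-bounded sequence $u^N\in\cA_1(\mu_N)$ has a subsequence that converges uniformly to some $u\in\cA_1(\mu_*)$ and satisfies $\Zb u^N-\xi(\cdot,Nx)\Zb u\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Write $L_N=Z+\mu_N\Zb$. In mode $-1$ we have $\|\Zb f\|^2=\|Zf\|^2+\|f\|^2$, so
\begin{equation}\label{eq:mode1}
(1-\|\mu_N\|_\infty)\|\Zb f\|\le\|L_Nf\|+\|f\|.
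\end{equation}
Locally on $\bC\mathbb P^1$, the $u^N$ solve uniformly elliptic Beltrami equations with bounded zeroth order terms. By Bojarski's theorem \cite{AIM} they are bounded in $W^{1,p}$ for some $p>2$. A subsequence therefore converges, uniformly and weakly in $W^{1,2}$, to a limit $u$. Near $\{zw=0\}$ we can pass to the limit in the equation directly. Elsewhere $\bar Wu^N=-\kappa(\cdot,Nx)Yu^N+o(1)$ in $L^2$. Since $Yx=0$,
\[
\kappa(\cdot,Nx)Yu^N=Y\big(\kappa(\cdot,Nx)u^N\big)-(Y\kappa)(\cdot,Nx)\,u^N\longrightarrow\kappa_*Yu
\]
in distributions. So $u\in\cA_1(\mu_*)$.

Let $g(\cdot,\tau)$ be the periodic solution of mean zero of $|zw|\,\partial_\tau g=(\xi-1)\bar Wu$, and put $f_N=u+N^{-1}g(\cdot,Nx)$. Up to errors $O(1/N)$, we have $Yf_N=Yu$ and $\bar Wf_N=\xi(\cdot,Nx)\bar Wu$. By \eqref{eq:kappa}, $L_Nf_N\to0$ uniformly. Now apply \eqref{eq:mode1} to $u^N-f_N$.
\end{proof}

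Suppose that $\|\mu_*\|_\infty<1/\sqrt2$. The lemma shows that $\mu_N$ has a normalized basis for large $N$, and that
\begin{equation}\label{eq:limit}
M(\mu_N)_{ij}\longrightarrow\int\langle\xi^2\rangle\,v_i\,h\,\Zb u_j,
\end{equation}
where $u_j$ and $h$ belong to $\mu_*$. This convergence is uniform when the data depend continuously on a compact parameter. The lemma, applied with $\mu=0$, also shows that $h\,\Zb u_j\to\bar v_j$ in $L^1$ as $\|\mu_*\|_\infty\to0$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\sigma\ge0$ be a smooth, even, circle invariant function with $\int\sigma(1-2x)\neq0$. The matrix $A_{ij}=\int\sigma v_i\bar v_j$ is real, symmetric and positive definite, and $A_{11}\ne A_{22}$. So it has eigenvalues $\lambda_1>\lambda_2>0$. Fix $t_1\in(1/2\lambda_1,1/2\lambda_2)$, so that $\det(\frac12I-t_1A)<0$.

Suppose that we have $\dagger$-invariant data as above, depending continuously on $t\in[0,t_1]$, for which $\mu_*$ and $\langle\xi^2\rangle-(1-t\sigma)$ are sufficiently small in the sup norm. By \eqref{eq:limit}, for large $N$ the matrix $M(\mu_N)$ is close to $\frac12I-tA$. Its determinant is real and continuous in $t$, and it changes sign. So it vanishes for some $t$, and Proposition \ref{prop:bifurcation} applies to the corresponding $\mu_N$. It remains to choose the data.

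(i) Take a smooth, real, odd, circle invariant function $\beta$ that vanishes near $\{zw=0\}$. Take also a smooth real periodic function $\varsigma(\tau)$ of mean zero. We require $|\beta|\le1$ and $|\varsigma|\le1$, and we put
\[
\kappa=1+i\sqrt t\,\beta\,\varsigma,\qquad\sigma=\beta^2\langle\varsigma^2\rangle,\qquad\mu_N=\mu(\cdot,Nx).
\]
Then $\mu_*=0$, $\langle\xi^2\rangle=1-t\sigma$, and $|\mu_N|\le\sqrt{t/(1+t)}$. We can make $\sigma$ as close to $1$ in $L^1$ as we wish, while keeping $\int\sigma(1-2x)\ne0$. Then $A$ is close to $\frac12I$, so $t_1$ is close to $1$ and $\|\mu_N\|_\infty<r$.

(ii) If $U$ is real and circle invariant, then $Z^2U\in\DBE'$, because $\Zb^2Z^2$ acts on $H_{p,p}$ by a real scalar. In particular,
\[
\mu_1=\bar z^4+\bar w^4=Z^2\operatorname{Re}(z^2\bar w^2)\in\DBE'.
\]
Write $\omega^2\mu_1=a+ib$ with $a,b$ real. Then $a$ is even, and $b=(1-2x)\sin\big(2\arg(z/w)\big)$ is odd. Choose $\sigma\not\equiv0$ with compact support in $\{b\ne0,\ 0<x<1/2\}$. For small $\epsilon>0$ put $f=t\epsilon^2b^2\sigma$ and, for $0\le\tau<1$,
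\[
s=(\epsilon^{3/2}-1-\epsilon a)\,\frac{\mathbf 1_{[0,f)}(\tau)-f}{1-f},\qquad\omega^2\mu=\epsilon(a+ib)+s.
\]
The function $s$ is real and even, and has mean zero in $\tau$. For $\tau<f$ we have $\kappa=(\epsilon^{3/2}+i\epsilon b)^{-1}$, which has real part $>1/2$ for small $\epsilon$. For $\tau\ge f$ we have $\kappa=1+O(\epsilon)$. Therefore
\[
\langle\kappa\rangle=1+O(\epsilon),\qquad\langle\kappa^2\rangle=1-t\sigma+O(\epsilon^{1/2}).
\]
Fix $\epsilon$ small and mollify $s$ in $\tau$. This makes $s$ smooth in all variables, preserves $|\mu|<1$, and changes the two means by as little as we like. Let $U(\cdot,\tau)$ be the periodic solution of mean zero of $x(1-x)\partial_\tau^2U=s$, and put
\[
\mu_N=\epsilon\mu_1+N^{-2}Z^2\big(U(\cdot,Nx)\big)\in\DBE'.
\]
Since $\omega^2(Zx)^2=x(1-x)$, we have $\mu_N=\mu(\cdot,Nx)+O(1/N)$. These data have all the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:normal}}\label{sec:normal}

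We return to the operator $B$ of Section \ref{sec:obstruction}. It is a Heisenberg pseudodifferential operator of order zero \cite{BG,BE}. So it preserves $C^\infty$, it is bounded on $\Gamma^\alpha$ (cf.\ \cite{FS}), and $k$ horizontal derivatives of its kernel are $O(\varrho^{-4-k})$. Recall that $\varrho$ is comparable to the Carnot--Carath\'eodory distance.

Let $o=(1,0)$ and $\rho=\varrho(\cdot,o)=|1-z|^{1/2}$. Let $\cX$ be the space of functions $\lambda_1w+\lambda_2\bar w+f$, where $f(o)=0$ and
\[
|f(y)-f(y')|\le\lambda_3\max\big(\rho(y),\rho(y')\big)\,\varrho(y,y')^\alpha.
\]
Its norm is the least value of $|\lambda_1|+|\lambda_2|+\lambda_3$. It contains all smooth functions vanishing at $o$. Directly from the definition, $|g|\le C\|g\|_\cX\,\rho$ and $\|\vf g\|_\cX\le C\|\vf\|_{\Gamma^\alpha}\|g\|_\cX$.

\begin{lemma}\label{lem:schauder}
The map $g\mapsto Bg-(Bg)(o)$ is bounded on $\cX$.
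\end{lemma}

\begin{proof}
It suffices to treat $f$ as above with $\lambda_3=1$. Write $f=\sum f_j$ by a dyadic partition of unity, with $f_j$ supported where $\rho\approx2^{-j}$. Then $|f_j|\le C2^{-j(1+\alpha)}$. Let $\ell_j$ be the combination of $w,\bar w$ that has the same horizontal differential at $o$ as $Bf_j$. Its coefficients are $O(2^{-j\alpha})$, so $\ell=\sum\ell_j$ converges. We must show that the $\alpha$-H\"older seminorm of $Bf-\ell$ on $\{\rho\le s\}$ is $O(s)$.

Fix a large constant $K$. The sum of the $f_j$ with $2^{-j}\le Ks$ has $\Gamma^\alpha$ norm $O(s)$, and hence so does its image under $B$. The corresponding $\ell_j$ contribute $O(s^\alpha s^{1-\alpha})$. For the remaining $j$, the second horizontal derivatives of $Bf_j-\ell_j$ are $O(2^{j(1-\alpha)})$ where $\rho\le Cs$. Its horizontal gradient is therefore $O(s2^{j(1-\alpha)})$ there. These gradients sum to $O(s^\alpha)$, which again contributes $O(s)$.
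\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $\epsilon=\|\vf\|_{\Gamma^\alpha}$ be small. By Proposition \ref{prop:O}, there are smooth CR functions $F=(F_1,F_2)$ with $\bar S\bar F=(\bar z,\bar w)$, and $\Zb\bar F=(w,-z)+O(\epsilon)$. Choose $c=O(\epsilon)$ so that $u=\bar F_1+c\bar F_2$ satisfies $\Zb u(o)=0$. Then $g=\Zb u$ belongs to $\cX$, and
\[
g=w-c(z-1)-\big(B\vf g-(B\vf g)(o)\big).
\]
Lemma \ref{lem:schauder} gives $\|g-w\|_\cX\le C\epsilon$. So both $\Zb(u-\bar z)=g-w$ and $Z(u-\bar z)=-\vf g$ are $O(\epsilon\rho)$. Integrating along horizontal curves, we get $|u-u(o)-(\bar z-1)|\le C\epsilon\rho^2$. Hence, for small $\epsilon$,
\begin{equation}\label{eq:convex}
|u(y)-u(o)|\ge\tfrac12\varrho(y,o)^2\qquad\text{for all }y\in S^3.
\end{equation}
By $\mathrm{SU}(2)$-invariance, the same holds at every point $o$, with a nonzero linear function of $F$ in the role of $\bar u$. In particular $F$ is injective.

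At $o$, the differential $du$ vanishes on the contact plane, and by \eqref{eq:convex} it does not vanish along the circle orbit. Also $|\Zb F_2|<|ZF_2|$ at $o$, so $dF$ is injective on the contact plane. Thus $F$ is an embedding, and $F(S^3)$ bounds a domain $\Omega$. The complex tangent line at $F(o)$ is the level set of the linear function corresponding to $\bar u$. Since $|F(y)-F(o)|\le C_F\,\varrho(y,o)$, the estimate \eqref{eq:convex} says that this line meets $\partial\Omega$ only at $F(o)$, with contact of order exactly two in every real direction. The rest of the line is connected and unbounded, so it lies outside $\Omega$. Hence $\Omega$ is strongly linearly convex.

Finally we use Lempert's theorem that the boundary of a smooth, bounded, strongly linearly convex domain in $\bC^2$ is CR equivalent to $S^3$ with a deformation tensor in $\DBE$ \cite{Le84,Le92}. (The extremal discs of \cite{Le84} give a circular representation that is smooth up to the boundary. For the passage from it to $\DBE$, see also \cite{BD91} and the proof of \cite[Proposition 5.2]{CE}.) Composing this equivalence with $F$ gives the required contact diffeomorphism.
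\end{proof}

\end{document}
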